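\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Addition-multiplication magic squares]{Addition-multiplication magic squares\\ of all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\ge 200$ there is an $n\times n$ array of distinct positive integers whose rows, columns and two main diagonals all have the same sum and the same product. This settles the existence problem of D\'enes and Keedwell for all but finitely many orders. When $n$ is large enough in terms of $K$, we can arrange in addition that the sums of $k$-th powers agree for $1\le k\le K$.
\end{abstract}

\maketitle

\section{Introduction}
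We are concerned with the equations
\begin{equation}\label{1.1}
\sum_{(i,j)\in L}x_{ij}=S,\qquad \prod_{(i,j)\in L}x_{ij}=P\qquad (L\in \mathcal L_n),
\end{equation}
where $\mathcal L_n$ consists of the rows, the columns and the two main diagonals of an $n\times n$ array. An array of $n^2$ distinct positive integers satisfying \eqref{1.1} for some $S$ and $P$ is called an \emph{addition-multiplication magic square} of order $n$. Horner \cite{Hor1952,Hor1955} constructed such squares in the 1950s, among them examples of orders $8$ and $9$. In 1974, D\'enes and Keedwell \cite{DK1974} asked for which orders they exist. We answer this question with finitely many exceptions.

\begin{theorem}\label{theorem1.1}
For every $n\ge 200$, there are infinitely many pairwise non-proportional addition-multiplication magic squares of order $n$.
\end{theorem}

The most general earlier result known to us is that of Liang, Sun, Ku and Zhu \cite{LSKZ1992}, who obtained every order $n_1n_2$ with $n_1,n_2\notin\{1,2,3,6\}$. This omits the orders $p$, $2p$, $3p$ and $6p$ for every prime $p$. Further individual orders have been found by computer, including order $7$ by Miquel, while orders $3$ and $4$ are impossible and orders $5$ and $6$ are the subject of prize problems (see \cite{Boy,Wei2023}). As far as we are aware, only finitely many prime orders were previously known to occur. Our theorem does not decide the orders below $200$.

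The circle method has recently been applied to magic squares of powers by Rome and Yamagishi \cite{RY2024}, and to multimagic squares by Flores \cite{Flo2024}. Flores shows that when $K\ge2$ and $n>2K(K+1)$, there is a square of order $n$ with distinct entries which remains magic when these are raised to the $k$-th power, for $1\le k\le K$. That method is not available for \eqref{1.1}, where the degrees of the equations add up to about twice the number of variables. Nevertheless, the product condition can also be imposed on multimagic squares.

\begin{theorem}\label{theorem1.2}
Let $K\in\mathbb N$, and let $n$ be sufficiently large in terms of $K$. Then there is an $n\times n$ array of distinct positive integers $x_{ij}$ for which each of the quantities
\[
\prod_{(i,j)\in L}x_{ij}\qquad\text{and}\qquad \sum_{(i,j)\in L}x_{ij}^k\quad (1\le k\le K)
\]
is independent of $L\in\mathcal L_n$.
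\end{theorem}

In particular, there are addition-multiplication magic squares of every large order whose entries are all $K$-th powers.

As in the constructions of Horner and of \cite{LSKZ1992}, we write each entry as a product of two parameters, so that the multiplicative equations for rows and columns hold identically. The new point is that our building blocks need not themselves be magic. We construct $n$ small rectangles whose corresponding rows and columns have equal sums and products, and place them cyclically, in the manner of Rosa's graph decompositions \cite{Ros1967}. Each row of the square then plays the part of each row of the rectangle exactly once, and similarly for columns. No factorisation of $n$ is required.

This construction is given in \S2. In \S3 we correct the diagonals and prove Theorem \ref{theorem1.1}, and in \S4 we comment on the orders that remain. Theorem \ref{theorem1.2} is proved in \S5. A rearrangement lemma needed in \S3 is deferred to \S6.

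We index rows and columns by an abelian group $G$, and call $c-r$ the \emph{difference} of the cell $(r,c)$. Once the rows and the columns have been put in order, we write $D_1$ and $D_2$ for the two main diagonals. All of our equations are homogeneous in the entries, so it suffices to find positive rational solutions. Implicit constants depend at most on $K$.

\section{Cyclic parameterisations}
Let $\xi_1,\ldots,\xi_q$ be elements of a finite abelian group $G$, and let $Y\subseteq G$ be the disjoint union of sets $Y_1,\ldots,Y_q$, each of size $m$. Suppose that the $q^2m$ sums $y+\xi_i$ $(y\in Y,\ 1\le i\le q)$ are distinct. The cells having one of these sums as their difference form a \emph{band}. Each cell of the band is uniquely of the shape
\begin{equation}\label{2.1}
(b-\xi_i,\,b+y)\qquad (b\in G,\ 1\le i\le q,\ y\in Y).
\end{equation}
We call $b$ the \emph{index} of this cell. The cells of the band with a given index form a \emph{block}.

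Attach a \emph{weight} $a_y$ to each $y\in Y$, and a tuple $\mathbf t(b)=(t_1(b),\ldots,t_q(b))$ to each block. When $y\in Y_j$, place in the cell \eqref{2.1} the entry
\begin{equation}\label{2.2}
a_y\,t_{i+j}(b),
\end{equation}
with the subscript $i+j$ read modulo $q$. For example, when $q=3$ and $m=2$, a block takes the form
\[
\begin{pmatrix}
a_1t_1&a_2t_1&a_3t_2&a_4t_2&a_5t_3&a_6t_3\\
a_1t_2&a_2t_2&a_3t_3&a_4t_3&a_5t_1&a_6t_1\\
a_1t_3&a_2t_3&a_3t_1&a_4t_1&a_5t_2&a_6t_2
\end{pmatrix}.
\]

\begin{lemma}\label{lemma2.1}
Let $k\in\mathbb N$. Suppose that for every $b\in G$ one has
\[
t_1(b)\cdots t_q(b)=\pi\qquad\text{and}\qquad t_1(b)^k+\ldots+t_q(b)^k=\sigma_k.
\]
Then, in every column, the product of the entries of the band and the sum of their $k$-th powers are respectively
\begin{equation}\label{2.3}
\prod_{y\in Y}(\pi a_y^q)\qquad\text{and}\qquad \sigma_k\sum_{y\in Y}a_y^k.
\end{equation}
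The same is true in every row, provided that
\begin{equation}\label{2.4}
\sum_{y\in Y_1}a_y^k=\ldots=\sum_{y\in Y_q}a_y^k.
\end{equation}
\end{lemma}

\begin{proof}
Column $c$ contains the entries $a_yt_1(c-y),\ldots,a_yt_q(c-y)$ for $y\in Y$, which gives \eqref{2.3}. Row $r$ meets exactly the $q$ blocks with indices $b=r+\xi_i$. Its entries in such a block have product $\pi^m\prod_ya_y$, and by \eqref{2.4} the sum of their $k$-th powers is
\[
\sum_{j=1}^qt_{i+j}(b)^k\sum_{y\in Y_j}a_y^k=\frac{\sigma_k}{q}\sum_{y\in Y}a_y^k.
\]
Combining the $q$ blocks, we again obtain \eqref{2.3}.
\end{proof}

To make the entries distinct we need many tuples with the same sum and product, for two coprime values of $q$. The curve used below for $q=3$ is taken from Schinzel \cite{Sch1996}.

\begin{lemma}\label{lemma2.2}
Let $n\in\mathbb N$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There are $n$ triples of positive rationals, with all $3n$ coordinates distinct, each having sum $6$ and product $6$ and satisfying $|t_i-i|<\eta$ $(1\le i\le3)$.
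\item[(ii)] There are $n$ quadruples of positive rationals, with all $4n$ coordinates distinct, each having sum $4$ and product $2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take triples $(x,y,z)$ and quadruples $(1-x,1+x,1-y,1+y)$ from the respective curves
\[
\mathcal C_1:\ x+y+z=xyz=6,\qquad \mathcal C_2:\ (1-x^2)(1-y^2)=\tfrac23.
\]
These have the non-singular rational points $(1,2,3)$ and $(\frac12,\frac13)$.

The substitution $U=3-6/z$, $W=3(y-x)/z$ maps $\mathcal C_1$ birationally to the curve $W^2=U^3-9U+9$. The cubic has discriminant $729$, so the point $(7,17)$ has infinite order by the Nagell--Lutz theorem.

The substitution $w=y(1-x^2)$ takes $\mathcal C_2$ birationally to $w^2=(1-x^2)(\frac13-x^2)$, so $\mathcal C_2$ has genus one. Putting $U=9x^2$ and $W=27xw$, we obtain a non-constant map to $W^2=U(U-3)(U-9)$. Here the point $(\frac94,\frac{27}8)$ is not integral, and thus has infinite order. The smooth model of $\mathcal C_2$ is therefore isogenous over $\mathbb Q$ to an elliptic curve of positive rank.

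In each case the rational points of the smooth projective model form an infinite subgroup of the compact group of real points. Hence every rational point is a limit of other rational points. We obtain infinitely many triples arbitrarily close to $(1,2,3)$, and infinitely many quadruples arbitrarily close to $(\frac12,\frac32,\frac23,\frac43)$. Each coordinate takes any given value only finitely often on the curve, so we may select $n$ tuples with all coordinates distinct.
\end{proof}

\section{Correction of the diagonals}
A band with $q=m=3$ has nine weights. We use three of them to correct the products along the diagonals, and the other six to correct the sums.

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Let $n\ge200$ and $G=\mathbb Z/n\mathbb Z$. Choose $m'$ with $2\le m'\le10$ and $16m'\equiv n\pmod 9$. Since $n-27-16m'\ge13$, we have
\begin{equation}\label{3.1}
n=27+9m+16m'
\end{equation}
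for some integer $m\ge2$. We partition the square into three bands, defined by the following data:
\[
\begin{array}{lll}
\text{I:}&\boldsymbol\xi=(0,1,2),&Y=\{0,3,\ldots,24\},\\
\text{II:}&\boldsymbol\xi=(0,1,2),&Y=27+\{0,3,\ldots,9m-3\},\\
\text{III:}&\boldsymbol\xi=(0,1,2,3),&Y=27+9m+\{0,4,\ldots,16m'-4\}.
\end{array}
\]
In each case we divide $Y$ arbitrarily into $q$ classes $Y_j$ of equal size. We attach the triples of Lemma \ref{lemma2.2} to the $n$ blocks of band I and again to those of band II, and the quadruples to those of band III. Here $\eta$ is a small absolute constant, specified below. Two cells of a band having the same value of $y$ then receive different entries, whatever positive weight is used.

We first fix the weights of bands II and III. The solutions of \eqref{2.4} with $k=1$ form a rational vector space containing a positive vector. Since $m,m'\ge2$, no two weights are proportional as linear forms on this space. The coincidence of two entries therefore defines a proper subspace. We choose a positive rational point outside these finitely many subspaces, and the entries of bands II and III are then distinct.

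Denote the weights in the three classes of band I by
\[
\{x_1,x_2,u\},\qquad \{x_3,x_4,v\},\qquad \{x_5,x_6,w\}.
\]
By Lemma \ref{lemma2.1}, all columns have the same sum $S$ and the same product $P$. Each of these nine weights has coefficient $6$ in $S$ and exponent $3$ in $P$. The rows also have sum $S$ and product $P$ provided that
\begin{equation}\label{3.2}
x_1+x_2+u=x_3+x_4+v=x_5+x_6+w.
\end{equation}

Say that a cell of band I has \emph{colour} $\tau\in\{1,2,3\}$ when its entry \eqref{2.2} is $a_yt_\tau(b)$. The $27$ differences $0,1,\ldots,26$ correspond bijectively to the pairs consisting of a weight and a colour. Put
\[
\boldsymbol\delta_1=(1,0,-1,0,-1,1),\qquad \boldsymbol\delta_2=(1,-1,1,-1,1,1).
\]
By Lemma \ref{lemma6.1}, we can order the rows and columns so that the diagonals meet band I in exactly the following $41$ cells.
\begin{itemize}
\item For $\nu=1,2$ and $1\le l\le6$, the diagonal $D_\nu$ has three cells of weight $x_l$, with colours $2$, $2$ and $2+\delta_{\nu l}$.
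\item The diagonal $D_1$ has two cells of weight $u$ and two of weight $v$, and $D_2$ has one cell of weight $v$. These all have colour $2$.
\end{itemize}

On dividing the products along $D_1$ and $D_2$ by $P$, we find that the weights $x_l$ cancel. The quotients are respectively
\[
C_1u^{-1}v^{-1}w^{-3}\qquad\text{and}\qquad C_2u^{-3}v^{-2}w^{-3},
\]
where $C_1$ and $C_2$ are positive rationals independent of the weights of band I. Both quotients equal $1$ when
\[
u=C_1^{-2}C_2w^3\qquad\text{and}\qquad v=C_1^3C_2^{-1}w^{-6}.
\]
We adopt these values, and fix a rational $w$ so large that the entries of weights $u$, $v$ and $w$ differ from one another and from all entries of bands II and III.

It remains to satisfy \eqref{3.2}, and to make the sum along each diagonal equal to $S$. These conditions form a rational linear system $M\mathbf x=\mathbf c$ in $\mathbf x=(x_1,\ldots,x_6)$. Each entry of $M$ lies within $3\eta$ of the corresponding entry of
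\[
M_0=\begin{pmatrix}
1&1&-1&-1&0&0\\
0&0&1&1&-1&-1\\
1&0&-1&0&-1&1\\
1&-1&1&-1&1&1
\end{pmatrix}.
\]
The first two rows of $M_0$ are independent and annihilate $(1,-1,0,0,0,0)$, which the third does not. The first three annihilate $(1,1,1,1,1,1)$, which the fourth does not. Thus $M_0$ has rank $4$. Its kernel contains
\[
\mathbf p=(5,19,7,17,11,13).
\]
For small $\eta$ the matrix $M$ also has rank $4$, and its kernel contains the rational vector
\[
\mathbf z=\mathbf p-M^T(MM^T)^{-1}M\mathbf p=\mathbf p+O(\eta).
\]
We may therefore choose the absolute constant $\eta$ so that
\[
|z_lt_\tau(b)-p_l\tau|<\tfrac12\qquad (1\le l\le6,\ 1\le\tau\le3,\ b\in G).
\]
The eighteen integers $p_l\tau$ are distinct, as are the $3n$ numbers $t_\tau(b)$. It follows that the $18n$ numbers $z_lt_\tau(b)$ are positive and distinct.

Since $M$ has rank $4$, there is a rational solution $\mathbf x_0$ of $M\mathbf x=\mathbf c$. Take $\mathbf x=\mathbf x_0+\lambda\mathbf z$ with $\lambda\in\mathbb Q$. Then \eqref{1.1} holds. The entries of weights $x_1,\ldots,x_6$ are linear in $\lambda$ with distinct positive slopes, and the remaining entries are distinct positive constants. Thus all entries are positive and distinct when $\lambda$ is large, and different values of $\lambda$ give non-proportional squares. Clearing denominators completes the proof.
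\end{proof}

\section{The remaining orders}
The hypothesis $n\ge200$ was used twice, in \eqref{3.1} and in Lemma \ref{lemma6.1}. If no condition is placed on the diagonals, then band I and that lemma are unnecessary. Bands II and III alone give a square with distinct entries and constant row and column sums and products whenever $n=9m+16m'$, where $m$ and $m'$ are non-negative integers different from $1$. This includes every $n\ge170$.

Other shapes of block might lower these bounds, but the bands of \S2 cannot reach the smallest open cases. A pair of numbers is determined by its sum and product, so distinct entries require $q\ge3$. They also require $m\ge2$, by \eqref{2.4}. A band therefore occupies at least $18$ differences, and orders $5$ and $6$ will need a different idea.

\section{A generalisation to multimagic squares}
We now fix $K$, and call two tuples of the same length \emph{equivalent} when they have the same product and the same sum of $k$-th powers for $1\le k\le K$. In place of Lemma \ref{lemma2.2} we use a variant of the classical pigeonhole argument for the Prouhet--Tarry problem (see \cite[\S21.9]{HW}), in which the length of the tuples is allowed to grow slowly.

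\begin{lemma}\label{lemma5.1}
When $N$ is large, there is an integer $q$ with $2\le q\ll\log N$ having the following property. For each $s\in\{q,q+1\}$, there are $N$ pairwise disjoint, mutually equivalent sets of $s$ positive integers.
\end{lemma}

\begin{proof}
Put $\omega=\lceil4\log_2N\rceil$, let $Q$ be the product of the first $\omega$ primes, and let $\mathcal A$ be the set of divisors of $Q$. Then $A=|\mathcal A|=2^\omega\ge N^4$ and $\log Q\ll\omega\log\omega$. Let $R_s$ be the size of the largest equivalence class in $\mathcal A^s$, with $R_0=1$. At most $R_{s-1}$ members of a class have a prescribed value in a prescribed coordinate. Hence the ratio $\rho_s=R_s/(AR_{s-1})$ is at most $1$.

The number of classes in $\mathcal A^\omega$ is at most $(\omega+1)^\omega(\omega Q^K)^K$, and so
\[
\rho_1\cdots\rho_\omega=R_\omega A^{-\omega}\ge\exp(-O(\omega\log\omega)).
\]
Thus $\rho_s<A^{-1/4}$ for only $O(\log\omega)$ values of $s\le\omega$. We may therefore choose $q$ with $2\le q<\omega$ so that $\rho_{q-1}$, $\rho_q$ and $\rho_{q+1}$ are all at least $A^{-1/4}$. For $s\in\{q,q+1\}$, we then have
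\[
R_{s-1}\le A^{-3/4}R_s\qquad\text{and}\qquad AR_{s-2}\le A^{-1/2}R_s.
\]

Select tuples successively from a class of size $R_s$. When fewer than $N$ have been selected, the number of members of the class which contain a number already used, or which have a repeated coordinate, is at most
\[
Ns^2R_{s-1}+s^2AR_{s-2}\le 2\omega^2N^{-2}R_s<R_s.
\]
The selection can therefore be continued until we have $N$ disjoint sets.
\end{proof}

The linear correction of \S3 is no longer available. Instead, we give each weight three factors, one serving the rows and one serving each diagonal. We shall use the theorem of Hajnal and Szemer\'edi \cite{HS1970}: the vertices of a graph of maximum degree less than $\kappa$ can be partitioned into $\kappa$ independent sets whose sizes differ by at most $1$.

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
Write $n=de^2f$, where $d\mid6$, the integer $e$ has no prime factor exceeding $3$, and $(f,6)=1$. Put
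\[
G=(\mathbb Z/e\mathbb Z)^2\times\mathbb Z/f\mathbb Z.
\]
We shall construct $d^2$ squares of order $|G|$, with all entries distinct, whose rows, columns and main diagonals are all mutually equivalent. Arranging these in a $d\times d$ array proves the theorem.

\emph{The diagonals.} Define $\theta(x,y,z)=(y,x+y,2z)$, and note that $\theta$, $\theta-1$ and $\theta+1$ are automorphisms of $G$. With $g=(1,0,0)$, the involution $r\mapsto g-r$ has at most one fixed point. We may therefore list the rows as $r_1,\ldots,r_{|G|}$ with $r_{|G|+1-i}=g-r_i$, and list the columns as $\theta r_1,\ldots,\theta r_{|G|}$. Then
\[
D_1=\{(r,\theta r):r\in G\},\qquad D_2=\{(g-r,\theta r):r\in G\},
\]
and each diagonal contains exactly one cell of each difference.

\emph{The tiles.} Apply Lemma \ref{lemma5.1} with $N=n^2$. The element $h=(1,0,1)$ has order $ef\ge(n/6)^{1/2}$. Since $q\ll\log n$, for large $n$ we can write
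\[
ef=q^7l_1+(q+1)^7l_2
\]
with integers $l_1,l_2\ge12(q+1)^2$. Put $X_s=\{0,h,\ldots,(s-1)h\}$, and cut each coset of $\langle h\rangle$ into $q^6l_1$ translates of $X_q$ and $(q+1)^6l_2$ translates of $X_{q+1}$. The cells whose differences lie in one such translate $y+X_s$ form a \emph{tile} of type $s$. As in \eqref{2.1}, a cell $(r,c)$ of this tile has index $c-y$. The number of tiles of type $s$ is $s^6\kappa$ for some integer $\kappa\ge12s^2$, and each contains $s$ cells of each diagonal. We treat the two values of $s$ separately.

Call a tile \emph{exceptional} if it contains a cell of $D_1$ and a cell of $D_2$ lying in the same column, these cells being allowed to coincide. If that column is $\theta r$, then $2r-g\in X_s-X_s$. At most four elements of $G$ are annihilated by $2$, so there are fewer than $8s$ exceptional tiles of type $s$.

Join two tiles of type $s$ by an edge if both are exceptional, or if they contain cells of $D_1\cup D_2$ having the same index. A tile contains at most $2s$ cells of $D_1\cup D_2$. The cells of index $b$ lie in the $s$ rows $b-X_s$, and these rows contain at most $2s$ cells of $D_1\cup D_2$. Our graph therefore has maximum degree at most $4s^2+8s<\kappa$. By the Hajnal--Szemer\'edi theorem, the tiles of type $s$ can be partitioned into independent sets of size $s^6$, which we call \emph{clusters}.

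\emph{The weights.} Let $I$ be the union of $s$ disjoint equivalent sets $I_1,\ldots,I_s$ of size $s$. Label the tiles of a cluster by the triples $(\alpha,\beta,\gamma)\in I^3$, and give them the weights
\begin{equation}\label{5.1}
a_{\alpha\beta\gamma}=(\alpha+Z_1)(\beta+Z_2)(\gamma+Z_3),
\end{equation}
using new indeterminates $Z_1,Z_2,Z_3$ for each cluster. By the binomial theorem,
\begin{equation}\label{5.2}
\sum_{\alpha\in I_j}(\alpha+Z)^k=\frac1s\sum_{\alpha\in I}(\alpha+Z)^k\qquad(1\le j\le s,\ 1\le k\le K).
\end{equation}
For fixed $\beta$ and $\gamma$, regard the $s^2$ tiles labelled $(\alpha,\beta,\gamma)$ as a band, with $Y_j$ corresponding to $\alpha\in I_j$. Then \eqref{2.4} holds for $1\le k\le K$.

Each block will receive as its tuple one of the sets of size $s$ from Lemma \ref{lemma5.1}, in some order. Write $\pi$ and $\sigma_k$ for the common product and power sums of these sets. However the sets are assigned and ordered, Lemma \ref{lemma2.1} shows that the contribution of a band to each row and each column is given by \eqref{2.3}.

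\emph{The tuples.} Within a cluster, fix $\alpha$ and $\gamma$. Divide the cells of $D_1$ in the tiles $(\alpha,\beta,\gamma)$, with $\beta\in I$, into $s$ \emph{families}, each containing one cell from each of these tiles. Divide the cells of $D_2$ into families in the same way, with the roles of $\beta$ and $\gamma$ interchanged. The cells of a family lie in different bands.

Since a cluster is independent, the cells of $D_1\cup D_2$ in any block lie in a single tile, and hence in a single column. A block therefore meets at most one family from each diagonal. If it meets one from each, then the tile concerned is exceptional, and we call the two families \emph{linked}. A cluster has at most one exceptional tile, so each family is linked to at most one other. Two linked families meet only one band in common, since one has $\gamma$ fixed and the other has $\beta$ fixed.

Give a fresh set from Lemma \ref{lemma5.1} to each unlinked family, to each linked pair of families, and to each block meeting no family. A block meeting a family receives the set of that family. No set is then used twice in the same band.

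For each family, enumerate its set as $t_1,\ldots,t_s$. For a family in $D_1$, order the tuples of its blocks so that its cell in the tile $(\alpha,\beta,\gamma)$ has entry $a_{\alpha\beta\gamma}t_j$ whenever $\beta\in I_j$. For a family in $D_2$, do the same with $\gamma\in I_j$. This prescribes one coordinate of each tuple concerned, except in the block shared by two linked families. There we choose the enumeration for the second family so that the two prescribed values agree if the two cells coincide, and differ otherwise. Distinct cells in one column of a block involve distinct coordinates of its tuple, so all of these prescriptions can be met.

The entries of a family in $D_1$ now have product $\pi^s\prod_{\beta\in I}a_{\alpha\beta\gamma}$. By \eqref{5.2}, the sum of their $k$-th powers is
\[
\sum_{j=1}^st_j^k\sum_{\beta\in I_j}a_{\alpha\beta\gamma}^k=\frac{\sigma_k}{s}\sum_{\beta\in I}a_{\alpha\beta\gamma}^k.
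\]
The $s$ families with given $\alpha$ and $\gamma$ therefore contribute
\[
\prod_{\beta\in I}(\pi a_{\alpha\beta\gamma}^s)\qquad\text{and}\qquad\sigma_k\sum_{\beta\in I}a_{\alpha\beta\gamma}^k.
\]
Combining these over all $\alpha$ and $\gamma$ and all clusters of both types, and comparing with \eqref{2.3}, we see that $D_1$ is equivalent to every row and column. The same argument applies to $D_2$.

\emph{Distinctness.} Carry out this construction $d^2$ times, with the same tiles and weights but with fresh sets each time. There are at most $n^2$ blocks in all, so the supply of sets is sufficient. Different tiles have non-proportional weights \eqref{5.1}, and no weight is multiplied twice by the same number. The $n^2$ entries are consequently distinct polynomials in the indeterminates, with non-negative integer coefficients. We finish by specialising the indeterminates to positive integers at which these polynomials take distinct values.
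\end{proof}

\section{Appendix: a rearrangement lemma}
Here we show that the diagonals can be made to cross a narrow band in a prescribed way.

\begin{lemma}\label{lemma6.1}
Let $n\ge200$ and $G=\mathbb Z/n\mathbb Z$. Let $\mathcal E_1$ and $\mathcal E_2$ be multisets drawn from $\Delta=\{0,1,\ldots,26\}$, having $41$ members in total. Then the rows and columns can be ordered so that, for $\nu=1,2$, those differences of cells of $D_\nu$ which lie in $\Delta$ form exactly the multiset $\mathcal E_\nu$.
\end{lemma}

\begin{proof}
By a \emph{rectangle} we mean a pair of rows together with a pair of columns. List the members of the two multisets together as $e_0\le e_1\le\ldots\le e_{40}$, and consider the rectangles
\[
\{l,\,l+50\}\times\{l+e_l,\,l+100\}\qquad(0\le l\le40).
\]
No two of these share a row or a column. The cells of the $l$-th have differences $e_l$, $100$, $e_l-50$ and $50$, of which only the first lies in $\Delta$ modulo $n$. When $n$ is odd, we also set aside row $99$ and column $199$, which meet in a cell of difference $100$.

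There remain $2N$ rows and $2N$ columns, where $N=\lfloor n/2\rfloor-41\ge59$. Pair off the remaining rows consecutively in cyclic order, and do the same for the columns. Any $27$ consecutive residues meet at most $14$ of the row pairs and at most $14$ of the column pairs. Join a row pair to a column pair when their rectangle has no cell with difference in $\Delta$. In the resulting bipartite graph every vertex has degree at least $N-28\ge N/2$, so Hall's marriage theorem supplies a perfect matching.

We now have $\lfloor n/2\rfloor$ rectangles with no row or column in common. Place the rows of the $i$-th in positions $i$ and $n+1-i$, and likewise its columns. When $n$ is odd, put the row and column set aside in the middle. Apart from the central cell, $D_1\cup D_2$ consists exactly of the cells of these rectangles. Interchanging the two columns of a rectangle moves each of its cells to the other diagonal. We can therefore place each cell $(l,l+e_l)$ on the diagonal required.
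\end{proof}

\end{document}
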